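\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{{L^1(m)}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Optimal domains without positivity]
{Optimal domains and the weak Banach-Saks property without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the rearrangement invariant spaces which are optimal domains of $L^p$-valued operators, $1<p<\infty$. We also characterize the Banach spaces $X$ such that the optimal domain of every $X$-valued operator has the weak Banach-Saks property, or the subsequence splitting property.
\end{abstract}

\maketitle

\section*{Introduction}

Curbera and Ricker studied in \cite{CR} the optimal domain
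$$
[T,X]=\{f: T(|f|)\in X\}
$$
of a positive operator $T\colon L^\infty(\mu)\to X$, where $\mu$ is a separable finite measure and $X$ is a Banach function space (B.f.s.). They considered two properties. The \textit{weak Banach-Saks property} asks that each weakly null sequence have a Ces\`aro null subsequence, that is, one whose averages tend to zero in norm. The \textit{subsequence splitting property} asks that each bounded sequence have a subsequence which is the sum of a disjoint sequence and a sequence with uniformly absolutely continuous (a.c.)\ norm. They proved that $[T,X]$ has both properties if $X$ has the first and $X$, $X^*$ have the second. Their model was a theorem of Astashkin and Maligranda on the Ces\`aro spaces, \cite{AM}.

Many operators of interest are not positive. Examples are the Fourier transform, convolution with a signed measure and the finite Hilbert transform. In general, the optimal domain of $T$ is the space $\lm$ of the vector measure $m(A)=T(\chi_A)$, assumed to be $\sigma$-additive; see \cite{ORS}. Accordingly, we call a B.f.s.\ $E$ an \textit{optimal domain for} a Banach space $X$ if $E=\lm$, with equivalent norms, for some $X$-valued measure $m$.

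Behind \cite{CR} lies a general problem: given $X$, which spaces are optimal domains for $X$, and what do they inherit from $X$? Three basic facts are due to Curbera. Every B.f.s.\ with a.c.\ norm is an optimal domain for itself, \cite{C1}. If it is separable and non-atomic, it is also an optimal domain for $c_0$, \cite{C2}; see \cite{Rod} for non-separable versions. Finally, cotype passes from $X$ to $\lm$, \cite{C3}. As far as we know, the problem has remained open even when $X$ is a Hilbert space.

Our first result shows that cotype is the only restriction on the separable sublattices of optimal domains for $L^p$. For $p>1$ it also lists all the rearrangement invariant (r.i.) optimal domains. Here $p_E$ denotes the lower Boyd index of $E$.

\begin{thm}\label{t1}
Let $2\le q<\infty$. Let $X$ be a Banach space of cotype $q$ containing a normalized basic sequence $\{x_j\}$ with $\|\sum a_jx_j\|\le C\|a\|_q$ for $a\in\ell^q$. For instance, take $X=L^p([0,1])$, $1\le p<\infty$, and $q=\max\{p,2\}$. Let $E$ be a separable B.f.s.\ with a.c.\ norm.
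\begin{itemize}
\item[(a)] $E$ is order isomorphic to a closed sublattice of an optimal domain for $X$ if and only if $E$ has cotype $q$.
\item[(b)] Suppose that $E$ is non-atomic and has non-trivial type. Then $E$ is an optimal domain for $X$ if and only if $E$ has cotype $q$.
\item[(c)] Suppose that $E$ is r.i.\ on $[0,1]$ and that $X$ has non-trivial type. Then $E$ is an optimal domain for $X$ if and only if either $E=L^1$, or $E$ has cotype $q$ and $p_E>1$.
\end{itemize}
\end{thm}

Part (c) exhibits a gap. All the spaces $L^r$, $1\le r\le2$, are optimal domains for $\ell^2$. However, $L\log L$ is not an optimal domain for any space of non-trivial type; see Theorem \ref{gap}.

Next we settle, for arbitrary Banach spaces and arbitrary measures, the two questions treated in \cite{CR}. Let $uc(X)$ be the space of unconditionally summable sequences $u=(u_i)$ in $X$, with the norm $\sup_{|t_i|\le1}\|\sum t_iu_i\|$.

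\begin{thm}\label{t2}
Every optimal domain for a Banach space $X$ has the weak Banach-Saks property if and only if the following two conditions hold.
\begin{itemize}
\item[(a)] Every $X$-valued measure has relatively compact range.
\item[(b)] $uc(X)$ has the weak Banach-Saks property.
\end{itemize}
Condition {\rm(b)} holds whenever $X$ is superreflexive or has the Schur property.
\end{thm}

Thus, among the spaces $\ell^p$, the answer is positive exactly for $p<2$. It is negative for every B.f.s.\ on $[0,1]$ with a.c.\ norm. In fact, the theorem of \cite{CR} fails for a rank one perturbation of a positive operator; see Corollary \ref{rankone}.

A \textit{zonoid} is a set of the form $\{\int g\,dm:|g|\le1\}$, with $m$ a vector measure. A \textit{$c_0$-array} in $X$ is a family $\{x_{k,j}:1\le j\le k<\infty\}$ such that
$$
\inf_{k,j}\|x_{k,j}\|>0,\qquad
\sup_k\,\sup_{|t_j|\le1}\Big\|\sum_{j=1}^kt_jx_{k,j}\Big\|<\infty .
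$$
Its \textit{columns} are the sequences $\{x_{k,j}\}_{k\ge j}$.

\begin{thm}\label{t3}
Every optimal domain for a Banach space $X$ has the subsequence splitting property if and only if $X$ contains no $c_0$-array each of whose columns lies in a zonoid.
\end{thm}

The proof also shows that the hypothesis on $X^*$ in \cite{CR} can be omitted.

Let us indicate the methods and their origins. The positive parts of Theorem \ref{t1} adapt a device from \cite{C2}, where a norming sequence of functionals is multiplied by rapidly oscillating signs. The gap requires a different argument. We bound the metric entropy of the densities of $m$ by means of Riesz products, and compare this bound with the norming functionals of random rearrangements of a single function. The second step is modelled on the ghost sample method for empirical processes. The counterexample behind Theorem \ref{t2} uses Schreier's family of sets, \cite{Sch}. The role of $c_0$-arrays in subsequence splitting goes back to Figiel, Ghoussoub and Johnson, \cite{FGJ}, and to Weis, \cite{W}.

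\section{Preliminaries}

All spaces are real and all vector measures are $\sigma$-additive. A B.f.s.\ $E$ is taken over a probability space $(\Omega,\Sigma,\eta)$, with $L^\infty\subseteq E\subseteq L^1$. A bounded set $K\subseteq E$ has \textit{uniformly a.c.\ norm} if $\sup_{f\in K}\|f\chi_A\|\to0$ as $\eta(A)\to0$. The space $E$ has \textit{a.c.\ norm} if every singleton has this property. In that case the simple functions are dense in $E$, and $E^*$ is the associate space. Moreover, a set with uniformly a.c.\ norm is then relatively weakly compact, and on it convergence in measure implies convergence in norm.

A \textit{splitting} of a sequence $\{f_k\}$ is a decomposition $f_k=g_k+h_k$ in which $g_kh_k=0$, the sequence $\{g_k\}$ has uniformly a.c.\ norm, and the $h_k$ are pairwise disjoint. The subsequence splitting property requires that every bounded sequence have a subsequence admitting a splitting.

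For type, cotype and r.i.\ spaces we follow \cite{LT}. For a r.i.\ space $E$ on $[0,1]$, put $\varphi_E(t)=\|\chi_{[0,t]}\|_E$; we assume that $\varphi_E(1)=1$. The dilations $D_tf(s)=f(s/t)$, with $f$ extended by zero, satisfy $\|D_t\|\le t$ for $t>1$. The lower Boyd index is $p_E=\sup_{t>1}\log t/\log\|D_t\|$. Hence $p_E=1$ means that $\|D_t\|=t$ for all $t>1$.

Let $m\colon\Sigma\to X$ be a vector measure. Then $\lm$ is a B.f.s.\ with a.c.\ norm over a normalized Rybakov control measure $\eta$; see \cite{DU}, \cite{ORS}. For $f\in\lm$ and $Z\subseteq X$ write
$$
Z(f)=\Big\{\int g\,dm:|g|\le|f|\Big\},\qquad \rad Z=\sup_{z\in Z}\|z\|.
$$
Then
$$
\|f\|_{\lm}=\sup_{x^*\in B_{X^*}}\int|f|\,d|x^*m|=\rad Z(f),
$$
and $Z(f+g)=Z(f)+Z(g)$ when $f,g$ are disjoint. The zonoid $Z_m=Z(\chi_\Omega)$ is weakly compact. It is the closed convex hull of the vectors $m(A)-m(\Omega\setminus A)$, and so it is compact precisely when $m$ has relatively compact range. If $\{g_k\}$ is uniformly bounded and tends to zero in measure, then $\int g_k\,dm\to0$.

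We will form \textit{direct sums} of $X$-valued measures $m_k$ defined on disjoint sets $\Omega_k$. Choose $c_k>0$ with $\sum c_k(1+\rad Z_{m_k})<\infty$ and put
$$
m(A)=\sum_kc_k\,m_k(A\cap\Omega_k).
$$
If $f$ is bounded on $\Omega_k$, then the set $Z(f/c_k)$ for $m$ equals the set $Z(f)$ for $m_k$. In particular, the disjoint functions $f_k=\chi_{\Omega_k}/c_k$ satisfy
\begin{equation}\label{sum}
\Big\|\sum_ka_kf_k\Big\|_{\lm}=\rad\sum_ka_kZ_{m_k}
\end{equation}
for all finitely supported $(a_k)$.

We denote by $P$ the Haar probability on $\Delta=\{-1,1\}^{\N}$ and by $r_k$ the coordinate functions. The Walsh functions are $r_W=\prod_{k\in W}r_k$, for $W$ finite.

The next lemma is a version, for compact sets, of the classical argument of Banach and Saks.

\begin{lem}\label{smooth}
Let $Y$ have an equivalent norm with modulus of smoothness of power type $r\in(1,2]$. Let $Z_{j,k}\subseteq Y$ be uniformly bounded compact sets such that
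$$
\lim_k\,\sup_{z\in Z_{j,k}}|\langle y^*,z\rangle|=0,\qquad j\in\N,\quad y^*\in Y^*.
$$
Then there are $C$ and $k_1<k_2<\cdots$ such that $\|\sum a_jz_j\|\le C\|a\|_r$ for all $z_j\in Z_{j,k_j}$ and all finitely supported $a$.
\end{lem}

\begin{proof}
We use the smooth norm and assume that the sets lie in $B_Y$. The function $\Phi=\|\cdot\|^r$ has a norm continuous derivative, and there is $K$ such that
$$
\Phi(x+z)\le\Phi(x)+\langle\Phi'(x),z\rangle+K\|z\|^r,\qquad x,z\in Y;
$$
see \cite{Xu}. Suppose that $k_1,\dots,k_{j-1}$ have been chosen. The set $H$ of all sums $\sum_{i<j}a_iz_i$ with $|a_i|\le1$ and $z_i\in Z_{i,k_i}$ is compact, and hence so is $\Phi'(H)$. Choose $k_j>k_{j-1}$ such that $|\langle\Phi'(x),z\rangle|\le2^{-j}$ for $x\in H$ and $z\in Z_{j,k_j}$. Adding the resulting inequalities gives $\Phi(\sum a_jz_j)\le1+K$ whenever $\|a\|_r\le1$.
\end{proof}

\section{Rearrangement invariance of $\lm$}

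In this section we prove the obstruction in Theorem \ref{t1}(c). It requires nothing of $X$ beyond non-trivial type.

\begin{thm}\label{gap}
Let $X$ be a Banach space of non-trivial type and let $E$ be a r.i.\ space on $[0,1]$ which is an optimal domain for $X$. Then either $E=L^1$ or $p_E>1$.
\end{thm}

\begin{proof}
Let $E=\lm$; in particular, $E$ has a.c.\ norm. After scaling $m$, there is $c>0$ such that
$$
c\|f\|_E\le\|f\|_{\lm}\le\|f\|_E,\qquad f\in E.
$$
Write $Tf=\int f\,dm$. For $y\in B_{X^*}$ let $w_y$ be the density of the scalar measure $ym$ with respect to Lebesgue measure. Then $\int|fw_y|\le\|f\|_E$ for $f\in E$.

Let $\ep_1,\ep_2,\dots$ be independent random signs. The space $X^*$ also has non-trivial type, \cite[Chapter 13]{DJT}. Therefore the positive numbers
$$
\tau_j=\sup\Big\{\frac1j\,\Ex\Big\|\sum_{l=1}^j\ep_ly_l\Big\|:y_1,\dots,y_j\in B_{X^*}\Big\}
$$
tend to zero. We assume that $p_E=1$ and show, in four steps, that $E=L^1$.

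\medskip

\textit{Step 1.} Let $G\ge0$ be a simple function which takes at most $M$ values and satisfies
\begin{equation}\label{dil}
2^j\|D_{2^{-j}}G\|_E\le2.
\end{equation}
We claim that $G$ is measurable with respect to a finite algebra $\mathcal A$, with at most $2^jM$ atoms, such that
\begin{equation}\label{osc}
\|T(Gv)\|\le2\tau_j\quad\text{whenever }|v|\le1\text{ and }\Ex(v\mid\mathcal A)=0.
\end{equation}

Let $\mathcal A_0$ be the algebra generated by $G$. If $\mathcal A_{l-1}$ violates \eqref{osc}, then there are $y_l\in B_{X^*}$ and $v_l$ such that
$$
|v_l|\le1,\qquad \Ex(v_l\mid\mathcal A_{l-1})=0,\qquad \int Gv_lw_{y_l}>2\tau_j.
$$
We may suppose that $|v_l|=1$. Indeed, the integral is maximized by taking $v_l=1$ on a half of each atom where $w_{y_l}$ is largest, and $v_l=-1$ on the other half. Let $\mathcal A_l$ be generated by $\mathcal A_{l-1}$ and $v_l$.

Suppose that this can be done for $l=1,\dots,j$, and put
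$$
h_\ep=G\prod_{l=1}^j(1+\ep_lv_l).
$$
Then $h_\ep=2^jG\chi_{A}$, where $A$ occupies the proportion $2^{-j}$ of each level set of $G$. So $h_\ep$ is equimeasurable with $2^jD_{2^{-j}}G$, and $\|Th_\ep\|\le2$. Since $\Ex(\ep_lh_\ep)=Gv_l$, we obtain
$$
2j\tau_j<\sum_{l=1}^j\langle y_l,T(Gv_l)\rangle
=\Ex\Big\langle\sum_{l=1}^j\ep_ly_l,Th_\ep\Big\rangle\le2j\tau_j.
$$
This is impossible. Hence one of $\mathcal A_0,\dots,\mathcal A_{j-1}$ satisfies \eqref{osc}.

\medskip

\textit{Step 2.} There is an integer $L=L(M,j)$, independent of $G$, with the following property. If $G$ is as in Step 1 and $y_1,\dots,y_L\in B_{X^*}$, then
\begin{equation}\label{close}
\int G\,|w_{y_l}-w_{y_k}|\le9\tau_j\quad\text{for some }l\ne k.
\end{equation}

To see this, apply \eqref{osc} to $v=(u-\Ex(u\mid\mathcal A))/2$, where $|u|\le1$. Taking the supremum over $u$ gives
$$
\int G\,|w_y-\Ex(w_y\mid\mathcal A)|\le4\tau_j,\qquad y\in B_{X^*}.
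$$
By \eqref{dil} and the triangle inequality, $\|G\|_E\le2$. So the functions $G\,\Ex(w_y\mid\mathcal A)$ lie in the ball of radius $2$ of a subspace of $L^1$ of dimension at most $2^jM$. By comparison of volumes, a $\tau_j$-separated subset of this ball has at most $(1+4/\tau_j)^{2^jM}$ points. Any larger integer serves as $L$.

\medskip

\textit{Step 3.} Fix $j$. Since $\|D_{2^j}\|=2^j$, there is a simple function $f\ge0$, supported in $[0,2^{-j}]$, with $\|D_{2^j}f\|_E=1$ and $2^j\|f\|_E<2$. Thus $F=D_{2^j}f$ satisfies
\begin{equation}\label{F}
\|F\|_E=1,\qquad 2^j\|D_{2^{-j}}F\|_E<2.
\end{equation}
We will prove that
\begin{equation}\label{mean}
\frac c8-\frac{\|F\|_1}4\le10\tau_j.
\end{equation}

Let $M$ be the number of values of $F$ and let $L=L(M,j)$. Divide $[0,1]$ into $n$ intervals $I_1,\dots,I_n$ of equal length. For $1\le i\le n$, take random variables $\xi_i^0,\dots,\xi_i^L$ with the distribution of $F$, and $b_i^1,\dots,b_i^L$ uniformly distributed on $\{0,1\}$, all of them independent. For $1\le l\le L$ put
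$$
\omega_i^l=b_i^l\xi_i^0+(1-b_i^l)\xi_i^l,\qquad
F_l=\sum_{i=1}^n\omega_i^l\chi_{I_i},\qquad
G=\sum_{i=1}^n\xi_i^0\chi_{I_i}.
$$
Choose $y_l\in B_{X^*}$, as a function of $F_l$ alone, such that $w_l:=w_{y_l}$ satisfies
$$
\int F_l|w_l|\ge\frac c2\,\|F_l\|_E.
$$
There are only finitely many possibilities for $F_l$, so no question of measurability arises.

Let $n\to\infty$. By the law of large numbers, the measures of the level sets of $G$, and those of each $F_l$, tend in probability to the corresponding ones of $F$. Since $E$ is r.i.\ and has a.c.\ norm, $\|F_l\|_E\to1$ in probability. For the same reason, $G$ satisfies \eqref{dil} with probability tending to one.

Fix $l\ne k$ and write $a_i^l=\int_{I_i}|w_l|$. Then $\sum_ia_i^l\le1$ and $a_i^l\le\varphi_E(1/n)$. Integrating only over the intervals with $b_i^l=1$ and $b_i^k=0$, we get
$$
\int G\,|w_l-w_k|\ge S-S',
$$
where
$$
S=\sum_ib_i^l(1-b_i^k)\,\omega_i^l\,a_i^l,\qquad
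S'=\sum_ib_i^l(1-b_i^k)\,\zeta_i\,a_i^k
$$
and $\zeta_i=(1-b_i^k)\xi_i^0+b_i^k\xi_i^k$.

The function $F_l$ is independent of the family $(b_i^l,b_i^k)_i$. Hence
$$
\Ex(S\mid F_l)=\frac14\int F_l|w_l|\ge\frac c8\,\|F_l\|_E.
$$
The pair $(\omega_i^k,\zeta_i)$ is a permutation of $(\xi_i^0,\xi_i^k)$ determined by $b_i^k$. It follows that the variables $\omega_i^k,\zeta_i,b_i^k,b_i^l$, $1\le i\le n$, are independent, and that $\zeta_i$ has the distribution of $F$. Hence
$$
\Ex(S'\mid F_k)=\frac{\|F\|_1}4\sum_ia_i^k\le\frac{\|F\|_1}4.
$$
In both cases the summands are conditionally independent. So both conditional variances are at most $\|F\|_\infty^2\,\varphi_E(1/n)$, which tends to zero. By Chebyshev's inequality, with probability tending to one,
$$
\int G\,|w_l-w_k|\ge\frac c8-\frac{\|F\|_1}4-\tau_j.
$$

As $L$ does not depend on $n$, for large $n$ there is an outcome for which this holds for all $l\ne k$ and $G$ satisfies \eqref{dil}. Comparison with \eqref{close} proves \eqref{mean}.

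\medskip

\textit{Step 4.} For all large $j$, \eqref{mean} gives $\|F\|_1\ge c/4$. Averaging over $[0,2^{-j}]$ does not increase the norm of $E$. Together with \eqref{F}, this yields
$$
2^j\varphi_E(2^{-j})\,\|F\|_1\le2^j\|D_{2^{-j}}F\|_E<2.
$$
Thus $\varphi_E(2^{-j})\le(8/c)2^{-j}$ for all large $j$. It follows that $\|f\|_E\le(8/c)\|f\|_1$ for every dyadic step function $f$. Therefore $E=L^1$.
\end{proof}

\section{Representation of function spaces as $\lm$}

It remains to construct the measures required in Theorem \ref{t1}.

\begin{proof}[Proof of Theorem \ref{t1}]
If $X$ has cotype $q$, then so does $\lm$ for every $X$-valued measure $m$, \cite{C3}. Together with Theorem \ref{gap}, this gives necessity in all three parts. The space $L^1$ is obtained by multiplying Lebesgue measure by a non-zero vector. So we assume that $E$ has cotype $q$ and prove the remaining assertions.

Since $E$ is separable, there are functions $0\le\phi_j\in B_{E^*}$ such that
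\begin{equation}\label{norming}
\|f\|_E=\sup_j\int|f|\phi_j\,d\eta,\qquad f\in E.
\end{equation}
Since $\{x_j\}$ is a normalized basic sequence, there is $c>0$ such that
\begin{equation}\label{basic}
c\|a\|_\infty\le\Big\|\sum_ja_jx_j\Big\|\le C\|a\|_q,\qquad a\in\ell^q.
\end{equation}

(a) By cotype $q$ and Maurey's inequality, \cite[Theorem 1.d.6]{LT}, there is $K$ such that
$$
\Big(\sum_j\|g_j\|_E^q\Big)^{1/q}\le K\Big\|\Big(\sum_jg_j^2\Big)^{1/2}\Big\|_E
$$
for all finite families in $E$. For $g$ bounded and measurable on $\Omega\times\Delta$, put
$$
g_j(s)=\int g(s,\cdot)r_j\,dP,\qquad
Tg=\sum_j\Big(\int g_j\phi_j\,d\eta\Big)x_j.
$$
Bessel's inequality gives
$$
\|Tg\|\le CK\,\big\|s\mapsto\|g(s,\cdot)\|_{L^2(P)}\big\|_E.
$$
As $E$ has a.c.\ norm, $m(A)=T\chi_A$ is $\sigma$-additive.

Regard a simple function $f$ on $\Omega$ as a function on $\Omega\times\Delta$. The last inequality shows that $\|f\|_{\lm}\le CK\|f\|_E$. The function $g(s,t)=|f(s)|r_j(t)$ satisfies $|g|=|f|$ and $Tg=(\int|f|\phi_j\,d\eta)x_j$. So \eqref{norming} gives $\|f\|_{\lm}\ge\|f\|_E$. By density we obtain an order isomorphism of $E$ onto a closed sublattice of $\lm$.

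\medskip

For (b) and (c) it suffices to find functions $\psi_j$ on $\Omega$, with $|\psi_j|=\phi_j$, and a constant $K$ such that
\begin{equation}\label{psi}
\Big(\sum_j\Big|\int f\psi_j\,d\eta\Big|^q\Big)^{1/q}\le K\|f\|_E,\qquad f\in E.
\end{equation}
Indeed, $Tf=\sum_j(\int f\psi_j\,d\eta)x_j$ is then bounded from $E$ to $X$, and $m(A)=T\chi_A$ is a measure. Test the norm of $\lm$ on the functions $|f|\,\mathrm{sign}(\psi_j)$. By \eqref{norming} and \eqref{basic}, we get
$$
c\|f\|_E\le\|f\|_{\lm}\le CK\|f\|_E
$$
for simple $f$. Hence $m$ and $\eta$ have the same null sets and, by density, $E=\lm$.

\medskip

(b) A Banach lattice with non-trivial type and cotype $q$ has an equivalent norm with modulus of convexity of power type $q$. For $q=2$ it is $2$-concave and $r$-convex for some $r>1$, and \cite[Theorem 1.f.1]{LT} applies. For $q>2$ one uses \cite[Theorem 1.f.10]{LT}. So $E$ is reflexive, and $E^*$ satisfies the hypothesis of Lemma \ref{smooth} with exponent $q'=q/(q-1)$.

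As $\eta$ is non-atomic, there are independent symmetric signs $\rho_k$ on $\Omega$. For each $j$, the sequence $\{\rho_k\phi_j\}_k$ is weakly null in $E^*$. Apply Lemma \ref{smooth} to the singletons $Z_{j,k}=\{\rho_k\phi_j\}$. It gives functions $\psi_j=\rho_{k_j}\phi_j$ with $\|\sum a_j\psi_j\|_{E^*}\le K\|a\|_{q'}$. By duality this is \eqref{psi}.

\medskip

(c) We have $p_E>1$, and the upper Boyd index is finite because $E$ has finite cotype. Hence the Haar system is an unconditional basis of $E$, \cite[Theorem 2.c.6]{LT}. Let $Q_n$ be the conditional expectation for the dyadic intervals of length $2^{-n}$, and put $d_n=Q_n-Q_{n-1}$. Unconditionality and cotype $q$ give
$$
\Big(\sum_n\|d_nf\|_E^q\Big)^{1/q}\le K\|f\|_E,\qquad f\in E.
$$

The $Q_n$ are contractions on $E^*$ and tend strongly to the identity on $E$. We may therefore take the $\phi_j$ in \eqref{norming} to be dyadic step functions. Choose $n_1<n_2<\cdots$ with $Q_{n_j-1}\phi_j=\phi_j$. Let $\psi_j$ be the product of $\phi_j$ and the Rademacher function $\mathrm{sign}\sin(2^{n_j}\pi s)$. Then $d_{n_j}\psi_j=\psi_j$, and so $|\int f\psi_j|\le\|d_{n_j}f\|_E$. This proves \eqref{psi}.
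\end{proof}

\section{Subsequence splitting in $\lm$}

Sufficiency in Theorem \ref{t3} follows from a statement about a single measure.

\begin{thm}\label{array}
Let $m$ be an $X$-valued measure such that $\lm$ fails the subsequence splitting property. Then $X$ contains a $c_0$-array each of whose columns lies in a multiple of $Z_m$.
\end{thm}

\begin{proof}
Let $\{f_k\}$ be a sequence in the unit ball of $\lm$ such that no subsequence admits a splitting. Write $f[a,b]=f\chi_{\{a<|f|\le b\}}$. Passing to a subsequence, we may assume that
$$
\alpha(a,b)=\lim_k\|f_k[a,b]\|
$$
exists for all positive integers $a<b$. The function $\beta(a)=\sup_b\alpha(a,b)$ is non-increasing.

Suppose that $\beta(a)\to0$. After passing to a further subsequence and relabelling, $\|f_k[a,k]\|\le\beta(a)+1/k$ for all $a<k$. Then $g_k=f_k\chi_{\{|f_k|\le k\}}$ satisfies
$$
\|g_k\chi_A\|\le a\|\chi_A\|+\beta(a)+1/a,\qquad a,k\in\N,\quad A\in\Sigma.
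$$
So $\{g_k\}$ has uniformly a.c.\ norm. Since $\{f_k\}$ is bounded in $L^1(\eta)$, the supports $B_k$ of $h_k=f_k-g_k$ satisfy $\eta(B_k)\to0$. Each $h_k$ has a.c.\ norm. Hence, along one more subsequence, $\|h_k\chi_{C_k}\|\to0$, where $C_k=\bigcup_{l>k}B_l$ is formed within that subsequence. Then
$$
f_k=(g_k+h_k\chi_{C_k})+h_k\chi_{\Omega\setminus C_k}
$$
is a splitting, contrary to the choice of $\{f_k\}$.

Consequently, there are $\delta>0$ and $a_1<b_1<a_2<b_2<\cdots$ with $\alpha(a_j,b_j)>\delta$. We may assume that $\|f_k[a_j,b_j]\|>\delta$ for $j\le k$. Choose $x_{k,j}\in Z(f_k[a_j,b_j])$ with $\|x_{k,j}\|>\delta$. Then $x_{k,j}\in b_jZ_m$. If $|t_j|\le1$, then $\sum_{j\le k}t_jx_{k,j}$ belongs to $Z(f_k)\subseteq B_X$.
\end{proof}

\begin{cor}\label{split}
The space $\lm$ has the subsequence splitting property in each of the following cases.
\begin{itemize}
\item[(a)] $X$ contains no copy of $c_0$, and $m$ has relatively compact range.
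\item[(b)] $X$ is a B.f.s.\ with a.c.\ norm and the subsequence splitting property, and the range of $m$ has uniformly a.c.\ norm.
\end{itemize}
\end{cor}

\begin{proof}
Suppose not, and take the array given by Theorem \ref{array}.

In case (a) each column has a norm limit $x_j$ along a fixed free ultrafilter. The series $\sum x_j$ is weakly unconditionally Cauchy and $\inf\|x_j\|>0$. By the Bessaga-Pe\l czy\'nski theorem, $X$ contains $c_0$.

In case (b) each column has uniformly a.c.\ norm. It therefore defines an element of the band $\tilde X$ generated by the constant function in an ultrapower of $X$, \cite[1.5]{W}. As before, $\tilde X$ contains $c_0$. But $\tilde X$ contains no copy of $c_0$ when $X$ has the subsequence splitting property, \cite[2.5]{W}.
\end{proof}

Part (b) is \cite[Theorem 4]{CR} without its assumption on $X^*$.

The counterexamples for Theorems \ref{t2} and \ref{t3} both start from the following lemma.

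\begin{lem}\label{rademacher}
Every weakly null sequence in a zonoid of $X$ has a subsequence $\{x_k\}$ of the form $x_k=\int r_k\,d\nu$, where $\nu$ is an $X$-valued measure on $\Delta$ with $\nu\ll P$.
\end{lem}

\begin{proof}
Write $x_k=\int g_k\,dm$ with $|g_k|\le1$. Passing to a subsequence, we may assume that $g_k\to g$ weakly in $L^2(\eta)$, and hence weak$^*$ in $L^\infty(\eta)$. Then $\int g\,dm=0$.

The conditional expectations of $g_k-g$ on any fixed finite algebra tend uniformly to zero. We successively approximate by simple functions and subtract the conditional expectation on the algebra generated so far. In this way we obtain a further subsequence and a martingale difference sequence $\{e_k\}$ of simple functions of mean zero with
$$
\|(g_k-g)/4-e_k\|_\infty\le2^{-k}.
$$
In particular, $|e_k|\le1$. The vectors $z_k=x_k-4\int e_k\,dm$ satisfy $\sum\|z_k\|<\infty$.

For $s\in\Omega$ let $P_s$ be the product probability on $\Delta$ under which $r_k$ has mean $e_k(s)$. For every non-empty finite $W$ we have $\int\prod_{k\in W}e_k\,d\eta=0$. Hence $\int P_s(A)\,d\eta(s)=P(A)$ for all Borel sets $A\subseteq\Delta$. It follows that
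$$
\nu(A)=4\int P_s(A)\,dm(s)+\sum_k\Big(\int_Ar_k\,dP\Big)z_k
$$
is additive and tends to zero as $P(A)\to0$. Finally, $\int r_k\,d\nu=4\int e_k\,dm+z_k=x_k$.
\end{proof}

By erasing most of the coordinates at random, we can make the sets $Z(f)$ close to segments.

\begin{lem}\label{thin}
Let $x_k=\int r_k\,d\nu$ with $\nu\ll P$, and let $\ep>0$. Then there are an $X$-valued measure and a uniformly bounded sequence $\{f_k\}$ of measurable functions for which
$$
x_k\in Z(f_k)\subseteq[-1,1]x_k+\ep B_X,\qquad k\in\N.
$$
\end{lem}

\begin{proof}
Write $Ug=\int g\,d\nu$. Choose $0<t<1$ such that $\|Ug\|\le\ep$ whenever $\|g\|_\infty\le4$ and $\|g\|_2\le2\sqrt t$. Let $b_k$ be independent $\{0,1\}$-valued variables with mean $t$, independent of $r=(r_k)$. Put $\theta_k=b_kr_k$ and $\theta_W=\prod_{k\in W}\theta_k$. For a bounded function $g$ of $\theta=(\theta_k)$, define
$$
Vg=\Ex(g\mid r)-\Ex g\in L^\infty(P).
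$$

We have $\Ex(r_W\mid\theta)=\theta_W$. So the Walsh coefficient of $Vg$ at $W\ne\emptyset$ is $\Ex(g\theta_W)$. These functions $\theta_W$ are orthogonal and have $L^2$-norm at most $\sqrt t$. Therefore $\|Vg\|_2\le\sqrt t\,\|g\|_2$. Also $\|Vg\|_\infty\le2\|g\|_\infty$. Thus $A\mapsto UV\chi_A$ is a measure on the $\sigma$-algebra generated by $\theta$.

Set $f_k=|\theta_k|/t$. Since $V(\theta_k/t)=r_k$, we have $x_k\in Z(f_k)$. If $|g|\le f_k$, then $g=(u\theta_k+v|\theta_k|)/t$, where $|u|,|v|\le1$ and $u,v$ do not depend on $\theta_k$. Hence
$$
Vg=(\Ex u)\,r_k+(r_kVu+Vv).
$$
The term in parentheses is bounded by $4$ and has $L^2$-norm at most $2\sqrt t$. So $\|UVg-(\Ex u)x_k\|\le\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
One implication is Theorem \ref{array}. For the other, let $\{x_{k,j}\}$ be a $c_0$-array with columns in zonoids. Let $\delta$ and $C$ be the infimum and the supremum in the definition of the array.

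Choose infinite sets $K_1\supseteq K_2\supseteq\cdots$, with $\min K_j\ge j$, such that $\{x_{k,j}\}_{k\in K_j}$ has a weak limit $x_j$ and $\{x_{k,j}-x_j\}_{k\in K_j}$ has the form given in Lemma \ref{rademacher}. Taking weak limits, we see that $\|\sum_{j\le n}t_jx_j\|\le C$ whenever $|t_j|\le1$.

For each $j$, apply Lemma \ref{thin} with $\ep=2^{-j}$. Adjoin to the resulting measure an atom of mass $x_j$, and give all the functions the value $1$ on this atom. Let $m$ be the direct sum of these measures, on $\bigcup_j\Omega_j$. We obtain functions $f_{k,j}$, $k\in K_j$, supported in $\Omega_j$ and bounded by a constant $M_j$, such that
$$
x_{k,j}\in Z(f_{k,j})\subseteq[-1,1]x_j+[-1,1](x_{k,j}-x_j)+2^{-j}B_X.
$$
Choose $k_n\in K_n$ and put $f_n=\sum_{j\le n}f_{k_n,j}$. Then $\|f_n\|_{\lm}\le3C+1$.

Suppose that $f_n=g_n+h_n$ is a splitting along some subsequence. On $\Omega_j$ the functions $h_n$ are disjoint and bounded by $M_j$. Hence $\|h_n\chi_{\Omega_j}\|\to0$ as $n\to\infty$. It follows that $\sup_n\|g_n\chi_{\Omega_j}\|\ge\delta$ for every $j$. Since $\eta(\Omega_j)\to0$, the sequence $\{g_n\}$ does not have uniformly a.c.\ norm. This is a contradiction.
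\end{proof}

\section{The weak Banach-Saks property in $\lm$}

We begin with the measures whose range is not relatively compact.

\begin{thm}\label{counter}
Suppose that some $X$-valued measure does not have relatively compact range. Then there is an $X$-valued measure $m$ such that $\lm$ fails the weak Banach-Saks property.
\end{thm}

\begin{proof}
The given range contains a separated, weakly convergent sequence. Its consecutive differences lie in a zonoid, are weakly null and are bounded away from zero. Lemma \ref{rademacher} provides $\nu\ll P$ and $\delta>0$ such that $Ug=\int g\,d\nu$ satisfies $\|Ur_k\|\ge\delta$ for all $k$.

\medskip

\textit{Step 1.} Let $\mathcal S$ be the family of non-empty finite sets $F\subseteq\N$ with $|F|\le\min F$. Since $\mathcal S$ is countably infinite, we may relabel the coordinates of $\Delta$ as $\rho_F$, $F\in\mathcal S$. Let $\Sigma_k$ be the $\sigma$-algebra generated by $\{\rho_F:k\in F\}$, and define
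\begin{equation}\label{mk}
m_k(A)=U(\chi_A-P(A)),\qquad A\in\Sigma_k.
\end{equation}
Let $m$ be the direct sum of the $m_k$, placed on disjoint copies of $\Delta$. Let $\{f_k\}$ be the sequence in \eqref{sum}. It is bounded, because $Z_{m_k}\subseteq2Z_\nu$.

If $k\in F\in\mathcal S$, then $U\rho_F\in Z_{m_k}$. Every non-empty finite set $H\subseteq\N$ contains some $F\in\mathcal S$ with $|F|\ge|H|/2$, namely its upper half. By \eqref{sum},
$$
\Big\|\sum_{k\in H}f_k\Big\|_{\lm}\ge|F|\,\|U\rho_F\|\ge\frac\delta2\,|H|.
$$
So $\{f_k\}$ has no Ces\`aro null subsequence.

\medskip

\textit{Step 2.} We show that $\{f_k\}$ is weakly null. It suffices to prove that every subsequence has convex combinations of arbitrarily small norm.

The set $\mathcal S\cup\{\emptyset\}$ is compact in $\{0,1\}^{\N}$. On it the continuous functions $F\mapsto\chi_F(k)$ tend pointwise, and hence weakly, to zero. Let $\ep>0$. By Mazur's theorem, every infinite subset of $\N$ carries finitely supported convex coefficients $(a_k)$ such that
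$$
\sum_{k\in F}a_k\le\ep,\qquad F\in\mathcal S.
$$
Each point of $\sum a_kZ_{m_k}$ has the form $Ug$, where
$$
g=\sum_ka_k\Big(g_k-\int g_k\,dP\Big)
$$
and $g_k$ is $\Sigma_k$-measurable with $|g_k|\le1$.

Let $W\subseteq\mathcal S$ be finite and non-empty, and fix $F\in W$. The Walsh coefficient $\hat g_k(W)$ vanishes unless $k\in F$. By the Cauchy-Schwarz inequality,
$$
|\hat g(W)|^2=\Big|\sum_{k\in F}a_k\hat g_k(W)\Big|^2\le\ep\sum_ka_k|\hat g_k(W)|^2.
$$
Summing over $W$ gives $\|g\|_2^2\le\ep$. Also $\|g\|_\infty\le2$. Therefore
$$
\Big\|\sum_ka_kf_k\Big\|_{\lm}\le\sup\big\{\|Ug\|:\|g\|_\infty\le2,\ \|g\|_2^2\le\ep\big\}.
$$
Since $\nu\ll P$, the right side tends to zero with $\ep$.
\end{proof}

For the positive direction we need a description of weak convergence in $uc(X)$. A bounded sequence $\{u^k\}$ in $uc(X)$ is weakly null if and only if
\begin{equation}\label{weak}
\lim_k\sum_i|\langle x^*,u_i^k\rangle|=0,\qquad x^*\in X^*.
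\end{equation}
Necessity follows from the Schur property of $\ell^1$. For sufficiency, associate with $u$ the function $(x^*,t)\mapsto\sum_it_i\langle x^*,u_i\rangle$. This embeds $uc(X)$ isometrically in $C(B_{X^*}\times[-1,1]^{\N})$, where $B_{X^*}$ has the weak$^*$ topology. Now apply dominated convergence.

\begin{thm}\label{compact}
Let $X$ contain no copy of $c_0$ and let $uc(X)$ have the weak Banach-Saks property. If $m$ is an $X$-valued measure with relatively compact range, then $\lm$ has the weak Banach-Saks property.
\end{thm}

\begin{proof}
\textit{Step 1.} Let $\{h_k\}$ be a disjoint, weakly null sequence in $\lm$. Put $\sigma=\sum_k\mathrm{sign}(h_k)$. For $x^*\in X^*$, the functional $f\mapsto\int f\sigma\,d|x^*m|$ is continuous on $\lm$. Hence $\int|h_k|\,d|x^*m|\to0$.

Since $Z_m$ is compact and bounded functions are dense in $\lm$, each set $Z(h_k)$ is totally bounded. It has a finite $2^{-k}$-net consisting of vectors $\int v|h_k|\,dm$, with $v$ simple and $|v|\le1$. Let $\pi_k$ be a finite measurable partition on whose cells all these functions $v$ are constant. Let $u^k\in uc(X)$ list the vectors $\int_A|h_k|\,dm$, $A\in\pi_k$, with all other entries zero. We use disjoint sets of coordinates for different $k$. Then
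$$
\sum_i|\langle x^*,u_i^k\rangle|\le\int|h_k|\,d|x^*m|.
$$
So $\{u^k\}$ is bounded and, by \eqref{weak}, weakly null. For every finite $H\subseteq\N$,
$$
\Big\|\sum_{k\in H}h_k\Big\|_{\lm}=\rad\sum_{k\in H}Z(h_k)\le\Big\|\sum_{k\in H}u^k\Big\|_{uc(X)}+1.
$$
Thus $\{h_k\}$ has a Ces\`aro null subsequence.

\medskip

\textit{Step 2.} By Corollary \ref{split}(a), $\lm$ has the subsequence splitting property. The reduction to disjoint sequences is then known, \cite{FT}, \cite{GTX}; we recall the argument.

Let $\{f_k\}$ be weakly null. We may assume that it has a splitting $f_k=g_k+h_k$. The sequence $\{h_k\}$ is disjoint and relatively weakly compact, and hence weakly null. So $\{g_k\}$ is weakly null as well, both in $\lm$ and in $L^1(\eta)$.

By Szlenk's theorem, \cite{Sz}, in its hereditary form (see also \cite{EM}), we may assume that every subsequence of $\{g_k\}$ is Ces\`aro null in $L^1(\eta)$. The averages have uniformly a.c.\ norm in $\lm$, and so they also tend to zero in $\lm$. It remains to apply Step 1 to $\{h_k\}$.
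\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Assume (a) and (b). The $c_0$-valued measure $A\mapsto(\int_Ar_k\,dP)_k$ does not have relatively compact range. So $X$ contains no copy of $c_0$, and Theorem \ref{compact} applies to every $X$-valued measure.

Conversely, assume that all optimal domains for $X$ have the weak Banach-Saks property. Theorem \ref{counter} gives (a). To prove (b), let $\{u^k\}$ be weakly null in $uc(X)$. The measures $m_k(A)=\sum_{i\in A}u_i^k$ on $\N$ have compact zonoids $Z_k$. For every finite $H\subseteq\N$,
\begin{equation}\label{dom}
\Big\|\sum_{k\in H}u^k\Big\|_{uc(X)}\le\rad\sum_{k\in H}Z_k.
\end{equation}
Move the entries of the $u^k$ to pairwise disjoint sets of coordinates. By \eqref{weak}, the resulting sequence is still weakly null. It is isometrically equivalent to the sequence $\{f_k\}$ in \eqref{sum}, for the direct sum of the $m_k$. So $\{f_k\}$ is weakly null and has a Ces\`aro null subsequence. By \eqref{dom}, so does $\{u^k\}$.

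For the last assertion, keep this notation. By \eqref{weak}, $\sup_{z\in Z_k}|\langle x^*,z\rangle|\to0$ for every $x^*\in X^*$. If $X$ has the Schur property, this forces $\rad Z_k\to0$. If $X$ is superreflexive, it has an equivalent norm with modulus of smoothness of some power type $r>1$, \cite{Pi}. Lemma \ref{smooth}, with $Z_{j,k}=Z_k$, then gives
$$
\rad(Z_{k_1}+\dots+Z_{k_n})\le Cn^{1/r},\qquad n\in\N.
$$
In both cases (b) follows from \eqref{dom}.
\end{proof}

\section{Applications}

We first show that positivity cannot be dropped from the main theorem of \cite{CR}, even when all its other hypotheses are kept.

\begin{cor}\label{rankone}
Let $X$ be a B.f.s.\ on $[0,1]$ with a.c.\ norm. There are a separable finite measure $\mu$ and a positive operator $T\colon L^\infty(\mu)\to X$ such that the optimal domain of
$$
f\mapsto Tf-\Big(\int f\,d\mu\Big)\chi_{[0,1]}
$$
fails the weak Banach-Saks property.
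\end{cor}

\begin{proof}
Identify $(\Delta,P)$ with $[0,1]$. In the proof of Theorem \ref{counter} we may take for $U$ the inclusion of $L^\infty$ into $X$, since all the coordinate functions have the same norm in $X$. Let $c_k$ be the weights of the direct sum. Let $\mu$ equal $c_kP$ on the $k$-th copy $(\Delta,\Sigma_k)$. Put $Tf=\sum c_kf^{(k)}$, where $f^{(k)}$ is the restriction of $f$ to that copy. By \eqref{mk}, the measure constructed there is $m(A)=T\chi_A-\mu(A)\chi_{[0,1]}$.
\end{proof}

For superreflexive spaces, compactness of the range can replace positivity. This follows from Corollary \ref{split}(a), Theorem \ref{compact} and the last assertion of Theorem \ref{t2}.

\begin{cor}\label{super}
If $X$ is superreflexive and $m$ is an $X$-valued measure with relatively compact range, then $\lm$ has the subsequence splitting property and the weak Banach-Saks property.
\end{cor}

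We conclude with some examples.

\begin{itemize}
\item[(i)] Let $\nu$ be a signed measure on a compact abelian group whose Fourier-Stieltjes transform vanishes at infinity. The range of $A\mapsto\chi_A*\nu$ is relatively compact in $L^2$ and bounded in $L^\infty$. So Corollary \ref{super} applies with $X=L^p$, $1<p<\infty$. The case $\nu\ge0$ appears in \cite{CR}.

\item[(ii)] For $1\le p<2$, every $\ell^p$-valued measure has relatively compact range, \cite{Ros}. Hence all optimal domains for these spaces have both properties. For $2\le p<\infty$, the measure $A\mapsto(\int_Ar_k\,dP)_k$ shows that condition (a) of Theorem \ref{t2} fails.

\item[(iii)] Let $X=(\bigoplus_k\ell^\infty_k)_{\ell^2}$. Both $X$ and $X^*$ are reflexive sequence lattices, and so have the subsequence splitting property. Let $x_{k,j}$ be the $j$-th unit vector of the $k$-th summand. This is a $c_0$-array, and its $j$-th column lies in the zonoid of $A\mapsto\sum_{k\ge j}(\int_Ar_k\,dP)x_{k,j}$. By Theorem \ref{t3}, the condition on the range in Corollary \ref{split}(b), and in \cite[Theorem 4]{CR}, cannot be omitted.

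\item[(iv)] By Theorem \ref{t1}(c), the r.i.\ optimal domains for $\ell^2$ are exactly $L^1$ and the $2$-concave r.i.\ spaces with $p_E>1$. They include the non-reflexive Lorentz spaces $L^{r,1}$, $1<r<2$. They include none of the spaces $L(\log L)^a$, $a>0$, although these are $2$-concave.

\item[(v)] The assumption of non-trivial type in Theorems \ref{t1}(c) and \ref{gap} is needed. Indeed, $L\log L$ is the optimal domain of the finite Hilbert transform with values in $L^1$, \cite{COR}. We do not know the complete list of r.i.\ optimal domains for $L^1$.
\end{itemize}

\end{document}
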